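\documentclass[a4paper,10pt]{amsart}
\usepackage[leqno]{amsmath}
\usepackage{amssymb,amsthm}
\usepackage{enumerate}

\newtheorem{thm}{Theorem}[subsection]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{fact}[thm]{Fact}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{nota}[thm]{}
\newtheorem{example}[thm]{Example}

\newcommand{\la}{\longrightarrow}
\newcommand{\wt}{\widetilde}
\newcommand{\OO}{\mathcal O}
\newcommand{\M}{\mathcal M}
\newcommand{\C}{\mathbb C}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\mathcal{E}nd}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\Gr}{\operatorname{Gr}}
\newcommand{\md}{\underline d}

\begin{document}
\begin{center}
{\bf\large Tensor Products of General Vector Bundles on a Nodal Curve}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
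\end{center}

\bigskip

\noindent
{\it Abstract.}
We extend Hirschowitz's theorem on the cohomology of a tensor product of general
vector bundles to all nodal curves, and prove an irreducibility theorem for the
associated theta divisor. As applications we obtain an existence criterion for subbundles
and a saturation theorem for sums of products of quantum Littlewood--Richardson numbers.

\bigskip

\section{Introduction}

Let $E$ and $F$ be general vector bundles of ranks $r$ and $s$ on a projective curve $X$.
When $X$ is smooth of positive genus, a theorem of A.~Hirschowitz (see \cite{RT} for a proof)
says that $E\otimes F$ is nonspecial, so that $h^0(E\otimes F)=\max\{0,\chi(E\otimes F)\}$.
This determines which subbundles a general bundle has. It also shows that, if
$\chi(E\otimes F)=0$, the pairs with $h^0(E\otimes F)\neq 0$ form a divisor, the generalized theta divisor.

On a reducible curve the answer depends on the multidegrees.
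For line bundles on a nodal curve, A.~Beauville \cite{beau} showed that the theta locus
is a divisor exactly when the multidegree comes from an orientation of the dual graph,
a condition equivalent to one inequality for each subcurve.
L.~Caporaso \cite{cap} proved that this divisor is irreducible when the inequalities
are strict; see also \cite{pod} for recent work in rank one.
In higher rank there are criteria of G.~Faltings's type, which produce for each
semistable sheaf a test object, of large rank, with vanishing cohomology
(\cite{fal}, \cite{est}, \cite{AK}). They give no information for a prescribed
small rank, and M.~Raynaud's examples \cite{ray} show that they cannot.
We know of no earlier analogue of Hirschowitz's theorem for arbitrary nodal curves
with $r,s\geq 2$. The obvious guess, that Beauville's inequalities suffice, is false
(Example~\ref{rat}).

Our main result, Theorem~\ref{main}, gives such an analogue. On every nodal curve,
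in all ranks and multidegrees,
$$
h^0(E\otimes F)=\max_{K\subset E}\chi(K\otimes F),
$$
where $K$ runs through the subsheaves of $E$. The right side involves
$F$ only through its rank and multidegree, and it is homogeneous in these.
The left side is symmetric in $E$ and $F$. Comparing the two gives a reciprocity law for
semistability and a saturation property (Corollaries~\ref{recip} and \ref{homog}).

We then make the formula more explicit. The maximum can be computed
on subcurves, in all ranks and multidegrees, if and only if $X$ has no smooth rational
component (Theorem~\ref{explicit} and Example~\ref{rat}).
For the remaining curves we do not have a closed numerical formula. Instead,
Theorem~\ref{young} reduces the computation to the normalization, by means of
orientations in which each half-edge carries a Young diagram.
Next, in Theorem~\ref{irr}, we show that for stable multidegrees the theta divisor is irreducible and reduced,
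provided that one of the ranks is $1$ or that all components have geometric genus at least $2$.
The case $r=s=1$ is Caporaso's theorem.

The formula above is modelled on A.~Schofield's theorem on general representations of quivers
\cite{sch}, and the induction we use, passing to the cokernel of a general map, is his.
Deducing saturation from such a formula is an idea of H.~Derksen and J.~Weyman \cite{DW}.
The corresponding results for $\mathbb P^1$ with marked points are due to
A.~Knutson and T.~Tao \cite{KT} and to P.~Belkale \cite{belk}.
Schofield's proof uses the vanishing of $\operatorname{Ext}^2$, which fails for sheaves on a nodal curve.
What replaces it here is Proposition~\ref{key}.

The rest of this section fixes the terminology. Section~2 proves the basic estimate,
Section~3 computes the cohomology and Section~4 deals with irreducibility.
Section~5 contains the applications to subbundles and to quantum Schubert calculus.

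\subsection{Notation and Conventions}
\begin{nota}
\label{notX}
The ground field is $\C$. We fix a connected projective nodal curve $X$ of arithmetic genus $g$,
with irreducible components $X_1,\ldots,X_\gamma$ and normalization
$\nu:Y=\coprod C_i\to X$. The two points of $Y$ over a node $e$, its {\it branches}, are $p_e$ and $q_e$.
A {\it subcurve} $Z$ is a possibly empty union of components, and $Z^c$ is the union of the other ones.

A sheaf is {\it torsion free} if it has no nonzero subsheaf of finite length.
It may have different ranks $\rk_i$ on different components, and some of them may be zero.
For a vector bundle $G$ we write $G^Z=G|_Z(-Z\cap Z^c)$ for the subsheaf of sections supported on $Z$.
If $F$ is a vector bundle of rank $s$ and $A$ is coherent, then
\begin{equation}
\label{RR}
\chi(A\otimes F)=s\chi(A)+\sum_i\rk_i(A)\deg F|_{X_i}.
\end{equation}
``Very general'' means outside a countable union of proper closed subsets.
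\end{nota}

\subsection{Sheaves of a given type}
\begin{nota}
\label{type}
At a node, the completed stalk of a torsion free sheaf $A$ is a direct sum of a free module, of rank $a_e$ say,
and of copies of the local rings of the two branches (\cite{ses}, Part 8).
Hence $A$ is determined by the vector bundle $\wt A=\nu^*A/\text{torsion}$ together with, for each node, a pair
of surjections $\wt A_{p_e}\to A_e\leftarrow \wt A_{q_e}$ onto a vector space of dimension $a_e$. Namely,
$A=\ker(\nu_*\wt A\to\bigoplus_e A_e)$.

The {\it type} $\tau$ of $A$ consists of the ranks and degrees of $\wt A$ on the curves $C_i$ and of the numbers $a_e$.
Let $\M_\tau$ be the stack of the above data. It is smooth, with irreducible fibers, over the stack of
bundles on $Y$ of the given ranks and degrees. So $\M_\tau$ is smooth and irreducible, and it
carries a flat family of sheaves on $X$. A {\it general} sheaf of type $\tau$ is a general point of $\M_\tau$.

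The letters $\alpha,\beta$ are reserved for types of vector bundles. Such a type is a pair
(rank, multidegree), so it can be multiplied by a positive integer.
\end{nota}

\begin{nota}
For torsion free sheaves $A$ and $B$ put $A\odot B=(A\otimes B)/\text{torsion}$.
The local description shows that the free part of $A\odot B$ at $e$ has rank $a_eb_e$. Therefore
\begin{equation}
\label{odot}
\chi(A\odot B)=\chi(Y,\wt A\otimes\wt B)-\sum_e a_eb_e.
\end{equation}
In particular, {\it this number depends only on the types of $A$ and $B$.}
\end{nota}

\subsection{Semistability}
\begin{defi}
\label{stab}
Let $F$ be a vector bundle and $E$ a torsion free sheaf with $\chi(E\otimes F)=0$.
\begin{enumerate}[(a)]
\item $E$ is {\it $F$-semistable} if $\chi(K\otimes F)\leq 0$ for every subsheaf $K\subset E$.
By (\ref{RR}) only the type of $F$ matters.
\item If $E$ is a vector bundle, we say that $E\otimes F$ has {\it stable multidegree} if
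$\chi((E\otimes F)|_Z)>0$ for every subcurve $Z\neq\emptyset,X$.
\end{enumerate}
\end{defi}

On an irreducible curve, a bundle $E$ is semistable if $\chi(K)/\rk K\leq\chi(E)/\rk E$ for all nonzero $K\subset E$.
This is an open condition. We shall use the following.

\begin{fact}
\label{ss}
\begin{enumerate}[(i)]
\item On an irreducible nodal curve of positive arithmetic genus, a general vector bundle of any rank and degree is semistable.
\item On a smooth curve of genus at least $2$ a general bundle is stable, and the bundles which are not semistable
have codimension at least $2$ in the stack of bundles.
\end{enumerate}
\end{fact}
For smooth curves these are classical; see \cite{LP}. For the nodal cubic, (i) follows
from the existence of stable bundles of every coprime rank and degree \cite{bur}.
The other cases of (i) reduce to these by normalizing one node at a time. Indeed, suppose that the pull-back of $E$ to the normalization at one node
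is semistable. A subsheaf $K\subset E$ of rank $k$ has colength at least $k$ in the
subbundle that it spans upstairs, while $\chi(E)$ increases by exactly $\rk E$ under pull-back. So $E$ is semistable.

\begin{nota}
Here is the plan of the proofs. A section $\varphi$ of $E\otimes F$ is a matrix at the generic point of each
component, and its two cokernels define quotients $E'$ of $E$ and $F'$ of $F$.
For a general triple $(E,F,\varphi)$, the section follows every deformation of $(E,F)$, and this forces
all of $H^1(E\otimes F)$ to survive in $H^1(E'\odot F')$. On the other hand a nonzero section of $E'\odot F'$
would produce a deformation raising the rank of $\varphi$, which is impossible.
Thus $h^1(E\otimes F)$ is computed by an Euler characteristic, which by (\ref{odot}) is unchanged when $E'$ is deformed.
This permits an induction on the rank. Along a divisor the same argument
loses at most one dimension, which is enough to identify the components of the theta divisor.
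\end{nota}

\section{Technical preparation}

\subsection{Deforming a section}
\begin{nota}
\label{setup}
Let $D\subset\M_\tau\times\M_\beta$ be an integral closed substack of codimension $c$.
Take a smooth chart of $\M_\tau\times\M_\beta$ meeting $D$. In the preimage of $D$ choose a nonempty smooth irreducible open subset $S$
on which $h^0(A\otimes F)$ is constant.
The spaces $H^0(A\otimes F)$ then form a vector bundle $S'\to S$, whose formation commutes with every base change.

Fix a general point $(A,F,\varphi)$ of $S'$ and set $G=A\otimes F$.
At the generic point $\eta_i$ of $X_i$ the tensor $\varphi$ has some rank $\rho_i$.
Since the point is general and $S'$ is integral,
\begin{equation}
\label{minors}
\text{the minors of order $\rho_i+1$ of the universal section vanish on $C_i\times S'$.}
\end{equation}
There are unique subspaces $A_i^0\subset A_{\eta_i}$ and $F_i^0\subset F_{\eta_i}$ of dimension $\rho_i$
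with $\varphi\in A_i^0\otimes F_i^0$.
Let $A'$ and $F'$ be the torsion free quotients of $A$ and $F$ with generic fibers
$A_{\eta_i}/A_i^0$ and $F_{\eta_i}/F_i^0$. Define $G'$ and $T$ by
$$
0\la T\la G\la G':=A'\odot F'\la 0.
$$
Consider the homomorphism
$$
m:\End A\oplus\End F\la G,\qquad (a,b)\mapsto(a\otimes 1+1\otimes b)\varphi .
$$
Its image at $\eta_i$ is $A_i^0\otimes F_{\eta_i}+A_{\eta_i}\otimes F_i^0=T_{\eta_i}$.
As $G'$ is torsion free, the image of $m$ lies in $T$, with finite colength.
\end{nota}

\begin{nota}
\label{cech}
Write $X=U\cup V$ with $U$ and $V$ affine and dense, and with no node in $U$. Put
$\Xi=(\End A\oplus\End F)(U\cap V)$.
On a curve, a homomorphism with cokernel of finite length is surjective on $H^1$. So, computing by \v Cech cocycles,
\begin{equation}
\label{onto}
m:\Xi\la H^1(T)\quad\text{is surjective.}
\end{equation}
Let $\kappa:\Xi\to H^1(G)$ be its composition with $H^1(T)\to H^1(G)$.

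Given $\xi\in\Xi$, glue the constant families over $U$ and $V$ by $1+\epsilon\xi$, where $\epsilon^2=0$.
The data at the nodes are untouched, so we obtain a tangent vector to $\M_\tau\times\M_\beta$.
Let $N\subset\Xi$ be the subspace of those $\xi$ for which this vector comes from a tangent vector to $S$.
The chart being smooth, $N$ has codimension at most $c$.

An extension of $\varphi$ to the deformation $\xi$ has the form $\varphi+\epsilon\varphi_U$ on $U$ and
$\varphi+\epsilon\varphi_V$ on $V$, where $(\xi,\varphi_U,\varphi_V)$ belongs to
$$
P:=\{(\xi,\varphi_U,\varphi_V)\in\Xi\oplus G(U)\oplus G(V):\ \varphi_U-\varphi_V=m(\xi)\}.
$$
The image of $P$ in $\Xi$ is $\ker\kappa$. Let $P_0\subset P$ be the subspace where $\xi\in N$.
By base change, $N\subset\ker\kappa$, and each element of $P_0$ is induced by a tangent vector to $S'$.
\end{nota}

\subsection{The basic estimate}
\begin{prop}
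\label{key}
In the situation of \ref{setup} we have
$$
\chi(A'\odot F')\leq c-h^1(A\otimes F).
$$
\end{prop}
\begin{proof}
Let $t$ be the rank of $\kappa$. By (\ref{onto}) it is also the rank of $H^1(T)\to H^1(G)$, so
\begin{equation}
\label{h1}
h^1(G')=h^1(G)-t.
\end{equation}

For $(\xi,\varphi_U,\varphi_V)\in P$, the images of $\varphi_U$ and $\varphi_V$ in $G'$ agree on $U\cap V$.
This defines a linear map $\pi:P\to H^0(G')$.

The map $\pi$ is surjective. Indeed, lift a section of $G'$ to $\varphi_U\in G(U)$ and $\varphi_V\in G(V)$.
Then $\varphi_U-\varphi_V\in T(U\cap V)$. By (\ref{onto}) we can change $\varphi_U$ and $\varphi_V$ by sections of $T$ so that
their difference becomes $m(\xi)$ for some $\xi$.

The map $\pi$ vanishes on $P_0$. To see this, choose bases at $\eta_i$ in which $\varphi$ is the block diagonal
matrix with blocks $I_{\rho_i}$ and $0$. For an element of $P_0$, the minors of order $\rho_i+1$ of
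$\varphi+\epsilon\varphi_U$ vanish, by (\ref{minors}). Hence the lower right block of $\varphi_U$ is zero.
That block is the image of $\varphi_U$ in $G'_{\eta_i}$. This holds for all $i$, and $G'$ is torsion free, so the
resulting section of $G'$ is zero.

Consequently
$$
h^0(G')\leq\dim P/P_0=\dim(\ker\kappa/N)\leq c-t.
$$
Subtracting (\ref{h1}) gives the statement.
\end{proof}

\section{Cohomology of a general tensor product}

\subsection{The main formula}
The induction requires us to allow one factor to be torsion free of arbitrary type.

\begin{thm}
\label{main}
Let $X$ be a nodal curve and let $(E,F)$ be a general point of $\M_\tau\times\M_\beta$, so that $E$ is torsion free and $F$ is a vector bundle. Then
$$
h^0(E\otimes F)=\max_{K\subset E}\chi(K\otimes F).
$$
\end{thm}
\begin{proof}
The inequality $\geq$ is clear. Fix $\beta$, and let $h(\tau)$ be the general, hence minimal, value of $h^1(A\otimes F)$ on $\M_\tau\times\M_\beta$.
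By additivity of $\chi$, it suffices to prove the following.

\smallskip
\noindent
{\it Claim. Every sheaf of type $\tau$ has a quotient $Q$ with $-\chi(Q\otimes F)\geq h(\tau)$.}
\smallskip

We use induction on the sum of the ranks; for the zero sheaf there is nothing to prove.

First let $(A,F)$ be very general. There are countably many types, so we may assume that
\begin{equation}
\label{vg}
\min_{B\in\M_\sigma}h^1(B\otimes F)=h(\sigma)\quad\text{for every type }\sigma.
\end{equation}
If $H^0(A\otimes F)=0$ take $Q=A$. Otherwise apply Proposition~\ref{key} with $c=0$.
We get quotients $A'$ and $F'$ with $-\chi(A'\odot F')\geq h(\tau)$.
Since $\varphi\neq0$, the sum of the ranks of $A'$ is smaller than that of $A$.
Let $\sigma$ be the type of $A'$ and let $B$ be any sheaf of type $\sigma$.
The surjection $B\otimes F\to B\odot F'$ and formula (\ref{odot}) give
$$
h^1(B\otimes F)\geq-\chi(B\odot F')=-\chi(A'\odot F')\geq h(\tau).
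$$
So $h(\sigma)\geq h(\tau)$ by (\ref{vg}). By induction $A'$ has a quotient $Q$ with $-\chi(Q\otimes F)\geq h(\sigma)$, and $Q$ is a quotient of $A$.

Now let $A_0$ be any sheaf of type $\tau$, and take a connected smooth chart $R\to\M_\tau$ whose image contains $A_0$.
The image is dense, since $\M_\tau$ is irreducible.
The relative Quot scheme of the family over $R$ has countably many connected components. Each of them is proper over $R$, and
$\chi(Q\otimes F)$ is constant on it. The images of those on which $-\chi(Q\otimes F)\geq h(\tau)$ are closed,
and together they contain every very general point of $R$. One of them is therefore equal to $R$, which proves the claim for $A_0$.
\end{proof}

\begin{cor}
\label{recip}
Let $(E,F)$ be a general pair of vector bundles with $\chi(E\otimes F)=0$. The following are equivalent.
\begin{enumerate}[(i)]
\item $H^0(E\otimes F)=H^1(E\otimes F)=0$.
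\item $E$ is $F$-semistable.
\item $F$ is $E$-semistable.
\end{enumerate}
\end{cor}
\begin{proof}
Apply Theorem~\ref{main} to $(E,F)$ and to $(F,E)$.
\end{proof}

Write $h^j(\alpha,\beta)$ for the general value of $h^j(E\otimes F)$ on $\M_\alpha\times\M_\beta$.

\begin{cor}
\label{homog}
For positive integers $a,b$ and for $j=0,1$ we have $h^j(a\alpha,b\beta)=ab\,h^j(\alpha,\beta)$.
\end{cor}
\begin{proof}
By (\ref{RR}), replacing $\beta$ by $b\beta$ multiplies every $\chi(K\otimes F)$ by $b$.
We may use the same general $E$ for both types, so $h^0(\alpha,b\beta)=b\,h^0(\alpha,\beta)$.
Now exchange the two factors. The case $j=1$ follows by Riemann--Roch.
\end{proof}

\subsection{Curves without smooth rational components}
\begin{thm}
\label{explicit}
Let $(E,F)$ be a general pair of vector bundles of ranks $r$ and $s$. Assume that $X$ has no smooth rational component or,
more generally, that $r$ divides the degree of $E$ on each such component. Then
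\begin{equation}
\label{sub}
h^0(E\otimes F)=\max_{Z}\chi\bigl((E\otimes F)^Z\bigr),
\end{equation}
where $Z$ runs through the subcurves of $X$. In particular, $H^1(E\otimes F)=0$ if and only if $\chi((E\otimes F)|_Z)\geq0$ for every $Z$.
\end{thm}
\begin{proof}
The restriction of $E$ to each $X_i$ is semistable. This is Fact~\ref{ss}(i) unless $X_i\cong\mathbb P^1$,
and in that case the restriction is $\OO(a)^{\oplus r}$ for some $a$.

Let $K\subset E$ have ranks $k_i$. Number the components so that $k_1\geq\dots\geq k_\gamma$ and set $k_{\gamma+1}=0$.
Put $Z_j=X_1\cup\dots\cup X_j$ and $\chi_j=\chi(E^{Z_j}\otimes F)$, with $\chi_0=0$.
The sheaf $(K\cap E^{Z_j})/(K\cap E^{Z_{j-1}})$ has rank $k_j$ and is contained in
$$
E^{Z_j}/E^{Z_{j-1}}=E|_{X_j}(-X_j\cap Z_j^c),
$$
which is a semistable bundle on $X_j$. Hence
$$
\chi(K\otimes F)\leq\sum_{j=1}^\gamma\frac{k_j}{r}(\chi_j-\chi_{j-1})
=\sum_{j=1}^\gamma\frac{k_j-k_{j+1}}{r}\,\chi_j\leq\max_{0\leq j\leq\gamma}\chi_j.
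$$
Now Theorem~\ref{main} gives (\ref{sub}). The last assertion follows because
$\chi(G^Z)=\chi(G)-\chi(G|_{Z^c})$ for every vector bundle $G$.
\end{proof}

If one of the ranks is $1$, the theorem applies to every nodal curve. Otherwise some hypothesis is needed.

\begin{example}
\label{rat}
Let $C\subset X$ be a smooth rational component meeting the rest of the curve in $v$ points.
Take $r=s=3$ and choose the degrees on $C$ so that, for general bundles,
$$
E|_C=\OO^{\oplus2}\oplus\OO(1),\qquad F|_C=\OO(v-2)^{\oplus2}\oplus\OO(v-1).
$$
Then $(E\otimes F)^C$ has Euler characteristic $-3$, and it has a nonzero section.
If the degrees on the other components are very negative, the right side of (\ref{sub}) is zero.
So (\ref{sub}) fails on {\it every} curve with a smooth rational component.

If $X=C\cup C'$ has two components, we can instead choose the degrees on $C'$ so that $\chi(E\otimes F)=0$.
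The restrictions to $C$ and $C'$ then have Euler characteristics $9v-3$ and $3$.
Thus the multidegree is stable, although $H^0(E\otimes F)$ never vanishes.
\end{example}

\subsection{Orientations by Young diagrams}
\begin{defi}
An {\it $(r,s)$-orientation} $\lambda$ of $X$ assigns to each branch $b$ a Young diagram $\lambda(b)$ in the $r\times s$ rectangle.
At every node $e$ we require that $\lambda(q_e)$ be the complement of $\lambda(p_e)$, rotated by a half turn.

Let $\wt E$ and $\wt F$ be bundles of ranks $r$ and $s$ on $Y$, and choose general ordered bases $(u_k)$ and $(w_l)$ of their fibers at every branch.
We denote by $(\wt E\otimes\wt F)_\lambda$ the sheaf of sections whose value at each branch $b$ lies in the span of the vectors
$u_k\otimes w_l$ with $(k,l)\in\lambda(b)$.
\end{defi}

A $(1,1)$-orientation is an orientation of the dual graph, so the next result extends Beauville's criterion in its original form.

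\begin{thm}
\label{young}
Let $\wt E$ and $\wt F$ be arbitrary bundles of ranks $r$ and $s$ on $Y$, and let $E$ and $F$ be obtained from them by general gluings at the nodes. Then
$$
h^0(X,E\otimes F)=\min_\lambda\ \sum_{i=1}^\gamma h^0\bigl(C_i,(\wt E\otimes\wt F)_\lambda\bigr).
$$
\end{thm}
\begin{proof}
Put $W_b=\wt E_b\otimes\wt F_b$ and fix a node with branches $p,q$.
Gluings $x:\wt E_p\to\wt E_q$ and $y:\wt F_p\to\wt F_q$ determine the graph $\Gamma\subset W_p\oplus W_q$ of $x\otimes y$.
A diagram $\mu=\lambda(p)$, together with bases at $p$ and $q$, determines a subspace $L_\mu\subset W_p\oplus W_q$, the sum of the two spans in the definition.
Both subspaces have dimension $rs$.

Each $L_\mu$ is a limit of graphs. Indeed, let $\mu_k$ be the length of the $k$-th row of $\mu$, and mark the bases at $q$ by primes. Set
$$
x(u_k)=z^{2\mu_k+1}u'_{r+1-k},\qquad y(w_l)=z^{-2l}w'_{s+1-l}
$$
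and let $z\to0$. By semicontinuity this proves the inequality $\leq$.

For the converse, we show that the Pl\"ucker vector of any graph is a linear combination of Pl\"ucker vectors of subspaces $L_\mu$, with varying bases.
Under the isomorphism
$$
\textstyle\bigwedge^{rs}(W_p\oplus W_q)\cong\det W_p\otimes\bigoplus_j\Hom(\bigwedge^jW_p,\bigwedge^jW_q),
$$
the vector of $\Gamma$ has components $\pm\bigwedge^j(x\otimes y)$.
By the Cauchy formula for exterior powers it lies in
$$
M=\det W_p\otimes\bigoplus_{\theta}\Hom\bigl(\mathbb S_\theta\wt E_p\otimes\mathbb S_{\theta^t}\wt F_p,\
\mathbb S_\theta\wt E_q\otimes\mathbb S_{\theta^t}\wt F_q\bigr),
$$
where $\theta$ runs through the diagrams in the rectangle and $\mathbb S_\theta$ is the Schur functor.
Each summand is an irreducible representation of $\GL(\wt E_p)\times\GL(\wt F_p)\times\GL(\wt E_q)\times\GL(\wt F_q)$.
The vectors of the $L_\mu$ lie in $M$, since the $L_\mu$ are limits of graphs. For fixed bases they are highest weight vectors of distinct weights,
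and there are as many of them as there are summands. So their translates span $M$, as claimed.

Let $I$ be the image of $H^0(\wt E\otimes\wt F)$ in $\bigoplus_bW_b$.
For a subspace $L\subset\bigoplus_bW_b$ of fixed dimension, the Schubert condition $\dim(L\cap I)\geq n$ is linear in the Pl\"ucker coordinates of $L$.
Moreover, the Pl\"ucker vector of a direct sum over the nodes is the tensor product of the vectors of the summands.
Hence, if this condition holds for the sums of the $L_\mu$ attached to all orientations and all bases, it holds for every sum of graphs.
This is the inequality $\geq$.
\end{proof}

\section{The theta divisor}

\subsection{Irreducibility}
Let $\alpha$ and $\beta$ have ranks $r$ and $s$, and assume $\chi(E\otimes F)=0$.
Denote by $\Theta\subset\M_\alpha\times\M_\beta$ the locus where $h^0(E\otimes F)\neq0$.
Locally it is defined by the determinant of a square matrix computing the cohomology, and we give it this scheme structure.

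\begin{thm}
\label{irr}
Assume that $E\otimes F$ has stable multidegree, and that either $\min\{r,s\}=1$ or every $C_i$ has genus at least $2$.
Then $\Theta$, if nonempty, is an irreducible and reduced divisor, and $h^0(E\otimes F)=1$ at its general point.
\end{thm}
\begin{proof}
By Theorem~\ref{explicit}, $\Theta$ is a divisor. Let $D$ be one of its components, with the reduced structure.
We use the notation of \ref{setup} and \ref{cech}, with $A=E$ and $c=1$, and we assume $s\leq r$.
Since $h^1(G)=h^0(G)\geq1$, Proposition~\ref{key} gives
\begin{equation}
\label{neg}
\chi(G')\leq0.
\end{equation}

\noindent
{\it Step 1. We have $\rho_i=s$ for every $i$.}

If $s=1$ then $G'=G|_Z$, where $Z\neq X$ is the union of the components on which $\varphi$ vanishes.
By (\ref{neg}) and stability, $Z$ is empty.

Suppose now that every $C_i$ has genus at least $2$.
By Fact~\ref{ss}(ii), at a general point of the divisor $D$ the bundles $\wt E$ and $\wt F$ are semistable on each $C_i$,
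and at least one of them is stable on $C_1$. Set $n_i=(r-\rho_i)(s-\rho_i)$.
The bundles $\wt{A'}$ and $\wt{F'}$ are quotients of $\wt E$ and $\wt F$, so
\begin{equation}
\label{slope}
\chi(C_i,\wt{A'}\otimes\wt{F'})\geq\frac{n_i}{rs}\,\chi(C_i,\wt E\otimes\wt F).
\end{equation}
A node with branches on $C_i$ and $C_j$ contributes at most $\min\{n_i,n_j\}$ to the sum in (\ref{odot}).
Let $Z_k$ be the union of the $X_i$ with $n_i\geq k$. We obtain
$$
\chi(G')\geq\frac1{rs}\sum_{k\geq1}\chi(G|_{Z_k}).
$$
The terms on the right are nonnegative, and positive unless $Z_k$ is empty or equal to $X$.
By (\ref{neg}) all the $n_i$ are therefore equal, and equality holds in (\ref{slope}).
So the $\rho_i$ have a common value $\rho$, which is positive because $\varphi\neq0$.
If $\rho<s$, equality in (\ref{slope}) says that neither $\wt E$ nor $\wt F$ is stable on $C_1$, a contradiction.

\smallskip
\noindent
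{\it Step 2. We have $h^0(G)=1$, and $D$ has multiplicity one in $\Theta$.}

By Step 1, $G'=0$ and $T=G$, so $\kappa$ is surjective by (\ref{onto}).
Its kernel contains $N$, which has codimension at most $1$. Hence $h^1(G)=h^0(G)=1$ and $N=\ker\kappa$.
At such a point the differential of the local equation of $\Theta$ is given, up to a nonzero factor, by $\kappa$. So it is not zero.
Note also that $P=P_0$.

\smallskip
\noindent
{\it Step 3. The tensor $\varphi$ has rank $s$ at every node, and at every point of $X$ if $r>s$.}

Let $x\in X$, with ideal sheaf $\mathcal I_x$, and choose the cover in \ref{cech} with $x\notin U$.
Since $m$ is generically surjective, the map
$$
\Xi\la H^1(\mathcal I_xG)=G(U\cap V)/\bigl(G(U)+\mathcal I_xG(V)\bigr)
$$
is onto. Thus every vector of the fiber $G_x$ is of the form $\varphi_V(x)$ for some element of $P=P_0$.
In other words, $\varphi(x)$ can be moved in every direction by tangent vectors to $S'$.

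Suppose that $\varphi(x)$ has rank $\rho<s$. The normal space to the matrices of rank $\rho$ has dimension $(r-\rho)(s-\rho)$.
If $x$ is a node, the rank at $x$ is at most $\rho$ on all of $S'$, so no normal direction is reached. This is a contradiction.

Suppose that $r>s$ and that the rank drops at some smooth point for the general point of $S'$.
Take a component, dominating $S'$, of the locus in $X_{\rm reg}\times S'$ where it drops, and let $\rho$ be the general rank on it.
By generic smoothness, every tangent vector to $S'$ lifts to this component.
The normal directions reached are then only those due to the motion of $x$ along $X$, and they span at most a line.
This contradicts $(r-\rho)(s-\rho)\geq2$.

\smallskip
\noindent
{\it Step 4. Conclusion.}

If $r>s$, by Step 3 the general point of $D$ comes from an exact sequence of vector bundles $0\to F^*\to E\to Q\to0$.
The stack of such sequences is a vector bundle stack over the stack of pairs $(F,Q)$, so it is irreducible.
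If $r=s$, then $\varphi$ identifies $E^*$ with the kernel of a surjection from $F$ onto a torsion sheaf supported on $X_{\rm reg}$,
whose length on each component is prescribed. The stack of such surjections is also irreducible.

In both cases we have an irreducible stack, independent of $D$, whose image lies in $\Theta$ and contains the general point of $D$.
So $D$ is the closure of this image, and $\Theta=D$.
\end{proof}

\begin{example}
Elliptic components cannot be allowed when $r,s\geq2$. Let $X$ be an elliptic curve, and let $E$ and $F$ have rank $2$ and degrees $1$ and $-1$.
The pairs in which $E$ has a line subbundle of degree at least $1$ form a divisor contained in $\Theta$.
So do the pairs in which $F$ has a line subbundle of degree at least $0$.
\end{example}

\section{Subbundles and saturation}

\subsection{Subbundles of a general bundle}
A subbundle is understood to have a locally free quotient. Write $\alpha^*$ for the type dual to $\alpha$.

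\begin{thm}
\label{subb}
Let $\alpha$ and $\beta$ be types of vector bundles, of ranks $r$ and $s$. The following are equivalent.
\begin{enumerate}[(i)]
\item A general bundle of type $\alpha+\beta$ has a subbundle of type $\alpha$.
\item $h^1(\alpha^*,\beta)=0$.
\item For some (equivalently, for all) positive integers $a,b$, a general bundle of type $a\alpha+b\beta$ has a subbundle of type $a\alpha$.
\end{enumerate}
If $X$ has no smooth rational component, they hold if and only if every connected subcurve $Z$ satisfies
$$
r\deg_Z\beta-s\deg_Z\alpha\geq rs\,(p_a(Z)-1).
$$
\end{thm}
\begin{proof}
The stack of extensions $0\to K\to V\to Q\to0$, with $K$ of type $\alpha$ and $Q$ of type $\beta$, is smooth.
The differential of its map to $\M_{\alpha+\beta}$ has cokernel $H^1(K^*\otimes Q)$.
By generic smoothness the map is dominant if and only if this group vanishes at some point.
So (i) and (ii) are equivalent. The equivalence with (iii) is Corollary~\ref{homog}, and the last assertion is Theorem~\ref{explicit}.
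\end{proof}

\subsection{Graph curves}
\begin{nota}
Let $\Gamma$ be a connected trivalent graph of genus $g\geq2$. Fix $r,s\geq1$ and integers $d_v\geq0$, one for each vertex, with
$(r+s)\sum_vd_v=rs(g-1)$.
Denote by $\langle\mu_1,\mu_2,\mu_3\rangle_d$ the three-point, genus $0$, degree $d$ Gromov--Witten invariant of
$\Gr(r,r+s)$ attached to three Schubert classes. These are the quantum Littlewood--Richardson numbers.
Let $X$ be the nodal curve with dual graph $\Gamma$ whose normalization consists of rational curves, and set
$$
N_\Gamma(r,s,\md)=\sum_\lambda\prod_v\bigl\langle\lambda(b_v^1),\lambda(b_v^2),\lambda(b_v^3)\bigr\rangle_{d_v}.
$$
Here $\lambda$ runs through the $(r,s)$-orientations of $X$, and $b_v^1,b_v^2,b_v^3$ are the branches at $v$.
\end{nota}

\begin{cor}
For every $k\geq1$, the number $N_\Gamma(r,s,\md)$ is nonzero if and only if $N_\Gamma(kr,ks,k\md)$ is nonzero.
\end{cor}
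\begin{proof}
Write $n=r+s$ and $\Gr=\Gr(r,n)$. A general bundle $V$ of rank $n$ and multidegree zero is trivial on $Y$,
and is glued by general elements $x_e\in\GL_n$.
A subbundle of rank $r$ and multidegree $-\md$ is a map $f:Y\to\Gr$, of degree $d_v$ on the component $v$, such that $x_ef(p_e)=f(q_e)$ for every node $e$.

The space $\prod_v\overline M_{0,3}(\Gr,d_v)$ has pure dimension $\sum_v(rs+nd_v)=rs(3g-3)$, and the maps with smooth source form a smooth dense open subset of it (\cite{FP}).
Evaluation at the branches maps this space to $(\Gr\times\Gr)^{3g-3}$.
The product of the graphs of the $x_e$ is a general translate of the product of the diagonals, and it has codimension $rs(3g-3)$.
By Kleiman's transversality theorem its preimage is finite, reduced, and contained in the above open subset.
The class of the diagonal is the sum of the products of complementary Schubert classes.
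Hence $V$ has exactly $N_\Gamma(r,s,\md)$ subbundles of rank $r$ and multidegree $-\md$.
Now apply Theorem~\ref{subb} with $\alpha=(r,-\md)$, $\beta=(s,\md)$ and $a=b=k$.
\end{proof}

\end{document}
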